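\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
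\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ainf}{\mathcal{A}_\infty}

\title[The Goresky-Hingston Coproduct over an Arbitrary Ring]{The Goresky-Hingston Coproduct in Morse Homology over an Arbitrary Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Goresky-Hingston coproduct of any closed manifold $M$, with coefficients in any commutative ring, is induced by a morphism of $\Ainf$-modules over $C_*(\Omega M)$. This was known for oriented manifolds and real coefficients. We also prove that a $k$-connected degree one map of $n$-manifolds commutes with the coproduct up to an error that lowers the Serre filtration by $\min(k,n-1)$, and that neither entry of the minimum can be increased. The examples include a degree one map of simply connected $4$-manifolds that does not preserve the real coproduct. This answers a question of Clivio.
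\end{abstract}

\maketitle

\section{Introduction}
In this article, we study how the Goresky-Hingston coproduct \cite{GH,Sul}
\begin{align*}
\nu_M\colon H_*(\Lambda M,M;R)\to H_{1-n+*}((\Lambda M,M)^2;R)
\end{align*}
of a closed oriented $n$-manifold $M$ interacts with the fibration $\Omega M\to\Lambda M\to M$. The coefficients $R$ are an arbitrary commutative ring.

Barraud, Damian, Humili\`ere and Oancea \cite{BDHO} compute the homology of such a fibration by a Morse complex $C_*(M,\cF)$, where the $C_*(\Omega M)$-module $\cF$ consists of chains on the fibre. By work of Riegel \cite{Rie}, an $\Ainf$-morphism $\boldsymbol\eta$ of modules gives a map $\widetilde\eta$ of Morse complexes. Clivio \cite[Theorem A]{Cli} proved that the coproduct arises in this way when $R=\R$. His proof uses an $\mathrm{SO}(n)$-invariant Thom cochain, and he shows that such a cochain can only exist if $R$ contains $\Q$ \cite[Section 7]{Cli}. The method therefore misses the torsion classes with which Naef \cite{Nae} distinguished homotopy equivalent lens spaces.

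Our main theorem removes the restriction on the coefficients. It also removes orientability, for which the domain is twisted by the orientation system $\ori$ of $M$.

\begin{IntroThm}[Theorem \ref{thm:main}]\label{thm:A}
Let $(M,x_0)$ be a closed, connected, smooth $n$-manifold and $R$ a commutative ring. There is a morphism of $\Ainf$-modules over $C_*(\Omega M;R)$
\begin{align*}
(\nu_j)_{j\geq1}\colon C_*(\Omega M,x_0;\ori)\to C_{1-n+*}((\Omega M,x_0)^2;R)
\end{align*}
such that $\nu_1$ induces the coproduct of the based loop space and the composite
\begin{align*}
H_*(\Lambda M,M;\ori)\cong H_*(M,C_*(\Omega M,x_0;\ori))&\overset{\widetilde\nu}{\to}H_*(M,C_{1-n+*}((\Omega M,x_0)^2;R))\\
&\overset{\Delta_*}{\to}H_*(M\times M,C_{1-n+*}((\Omega M,x_0)^2;R))\\
&\cong H_{1-n+*}((\Lambda M,M)^2;R)
\end{align*}
is the Goresky-Hingston coproduct.
\end{IntroThm}

Next we consider a map $f\colon M\to N$ of degree $d\in R$ between closed, connected, $R$-oriented $n$-manifolds. Its \emph{defect} is
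\begin{align*}
\delta_f:=\nu_N\circ\Lambda f-d\cdot(\Lambda f\times\Lambda f)\circ\nu_M.
\end{align*}
We write $F_p$ for the Serre filtration, over $M$ in the domain and over $N\times N$ in the target. For $d=1$ and $R=\R$, Clivio showed that the defect vanishes on the Leray-Serre spectral sequence \cite[Section 8.3]{Cli}, so that $\delta_f(F_p)\subseteq F_{p-1}$. For homotopy equivalences, Naef and Safronov \cite{NS} and Kenigsberg and Porcelli \cite{KP} express $\delta_f$ through Chas-Sullivan products with a class of degree one. The following estimate covers both situations and the maps between them.

\begin{IntroThm}[Theorem \ref{thm:defect}]\label{thm:B}
Let $n\geq2$ and $1\leq k\leq\infty$. Assume that the homotopy fibre of $f$ satisfies $\widetilde H_j(\Fib(f);R)=0$ for $j<k$, as it does when $f$ is $k$-connected. Then for all $p$
\begin{align*}
\delta_f(F_p)\subseteq F_{p-\min(k,n-1)}.
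\end{align*}
\end{IntroThm}

Neither $k$ nor $n-1$ can be replaced by a larger number:

\begin{IntroThm}[Propositions \ref{prop:necklace}, \ref{prop:blowup} and \ref{prop:lens}]\label{thm:C}
\leavevmode
\begin{enumerate}[(a)]
\item For every $k\geq1$ and $R\neq0$, there is a $k$-connected degree one map $f\colon\#_3(S^k\times S^k)\to\#_2(S^k\times S^k)$ with $\delta_f(F_k)\neq0$.
\item For every $n\geq3$ and $R=\F_2$, there is a $1$-connected degree one map of $n$-manifolds with $\delta_f(F_1)\neq0$.
\item For every odd $n\geq3$ and $R=\Z$, there is a degree one homotopy equivalence of $n$-manifolds with $\delta_f(F_n)\not\subseteq F_0$.
\end{enumerate}
\end{IntroThm}

Clivio asks whether the failure of naturality is lost in the passage from $\Z$ to $\R$ or in the passage to the spectral sequence. He notes that no degree one map was known to violate naturality over $\R$ \cite[Section 8.3]{Cli}. Theorem \ref{thm:C}(a) gives such maps, between simply connected manifolds once $k\geq2$. By Theorem \ref{thm:B}, the $E^\infty$-page never detects the defect of a degree one map of oriented manifolds, even over $\Z$. Together with Clivio's observation that the real coproduct is natural for lens spaces, this shows that both passages lose information.

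We leave two questions open. We do not determine the best bound for every individual pair $(n,k)$. We also do not decide whether every \emph{homotopy equivalence} of degree one preserves the real coproduct. By \cite{NS}, this is a question about the rational trace of Whitehead torsion.

\subsection{The Proof Strategy}
The only step in the coproduct that is hard to make equivariant is the cap product with the Thom class. We perform it on the homotopy fibre of a space $E\to M$ instead of the fibre. The projection from the homotopy fibre to $E$ is constant on $\Omega M$-orbits. Hence \emph{every} cochain on $E$ pulls back to a strictly invariant cochain, over any ring. The coproduct becomes a zigzag of strict module maps, and the bar resolution turns this zigzag into an $\Ainf$-morphism.

For Theorem \ref{thm:B}, we write $\delta_f$ as the action of a section of a local system on $M$. Poincar\'e duality compares the stalks of this system with the chains on $\Fib(f)$ in degrees below $n-1$. This gives the estimate.

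The fibrewise nature of the coproduct has been used before. Meier \cite{Mei} obtained its compatibility with the Serre spectral sequence, including for generalised homology theories. Naef and Safronov \cite{NS} encode it by a Thom class with coefficients in path spaces together with a lift along the diagonal. Section \ref{sec:maps} adapts their idea to maps that are not equivalences. The based coproduct under maps of degree $d$ is studied in \cite{Cli2}.

\subsection*{Organisation of the Paper.}
Section \ref{sec:background} fixes the Morse complex and the coproduct. Section \ref{sec:thom} constructs the invariant Thom cochains, and Section \ref{sec:main} proves Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:maps} and Theorem \ref{thm:C} in Section \ref{sec:examples}.

\subsection*{Conventions.}
Manifolds are closed, connected, smooth and Riemannian. We write $C_*$ for normalised cubical chains with coefficients in $R$, and $I=[0,1]$. The space $\Lambda=\Lambda M$ consists of continuous loops $I\to M$, and $M\subseteq\Lambda$ are the constant loops. Paths that act on a fibration are Moore paths, so $A:=C_*(\Omega M)$ is a strict DG algebra. Its derived category of right modules is $D(A)$. A chain map $\varphi$ of degree $m$ satisfies $\varphi\partial=(-1)^m\partial\varphi$ and is regarded as a map into a shifted complex.

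\section{Background}\label{sec:background}
In this section, we state the results on Morse complexes that we use and define the coproduct.

\subsection{Morse Homology with DG Coefficients}
Fix a Morse function on $M$ with critical set $\Crit$, and auxiliary data as in \cite{BDHO}. These determine chains $m_{x,y}\in A_{|x|-|y|-1}$ and $|x|$-dimensional chains $m_x$ on the space of paths starting at $x_0$. For a right DG module $\cF$ over $A$, the complex $C_*(M,\cF)$ is $\cF\otimes R\Crit$ with differential
\begin{align*}
\partial(\alpha\otimes x)=\partial\alpha\otimes x+(-1)^{|\alpha|}\sum_y\alpha\cdot m_{x,y}\otimes y.
\end{align*}
The filtration by Morse index is finite. Hence $C_*(M,-)$ preserves quasi-isomorphisms and is a functor on $D(A)$.

A \emph{transitive lifting function} on a fibration $E\to M$ continuously assigns to a point $z\in E$ and a path $\lambda$ starting below $z$ a point $\Phi(z,\lambda)$ above the end of $\lambda$. It is required to be unital and associative with respect to concatenation. In particular, $\Omega M$ acts on the fibre $E_{x_0}$.

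\begin{Thm}[{\cite[Theorem 7.2.1]{BDHO}}]\label{thm:fibration}
The map
\begin{align*}
\Psi\colon C_*(M,C_*(E_{x_0}))\to C_*(E),\qquad\alpha\otimes x\mapsto\Phi_*(\alpha\times m_x)
\end{align*}
is a quasi-isomorphism. From the second page on, the index filtration gives the Leray-Serre spectral sequence.
\end{Thm}

The statement over $R$ follows from the one over $\Z$, because both complexes are free and bounded below. The five lemma extends it to pairs $(E,E')$ where $\Phi$ preserves $E'$. It also extends to coefficients in $\ori$, since $C_*(E;\ori)$ is the kernel of the surjection from the chains on the pulled back orientation cover to $C_*(E)$. The same remark applies to all statements in Section \ref{sec:thom}, where we suppress $\ori$.

For a fibration $E\to M\times M$, we write $\Delta_*$ for the direct image map along the diagonal \cite[Section 9]{BDHO}. Under $\Psi$, it corresponds to the inclusion $\Delta^*E\to E$.

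Let $\boldsymbol\eta\colon\cF\to\cG$ be an $\Ainf$-morphism with components $\eta_j\colon\cF\otimes A^{\otimes j-1}\to\cG$. Riegel \cite[Proposition 5.1]{Rie} associates to it the chain map $\widetilde\eta\colon C_*(M,\cF)\to C_*(M,\cG)$ given by
\begin{align}\label{eq:riegel}
\widetilde\eta(\alpha\otimes x)=\sum_{j\geq0}\sum_{y_1,\dots,y_j}\pm\,\eta_{j+1}(\alpha\otimes m_{x,y_1}\otimes\dots\otimes m_{y_{j-1},y_j})\otimes y_j,
\end{align}
with Koszul signs and $y_0=x$. The next lemma is the standard description of $D(A)$ by bar resolutions, combined with this formula.

\begin{Lem}\label{lem:bar}
Let $\cF$ be bounded below and degreewise free over $R$, and let $\varphi\colon\cF\to\cG$ be a morphism in $D(A)$. There is an $\Ainf$-morphism $\boldsymbol\eta\colon\cF\to\cG$ such that $\eta_1$ induces $H_*(\varphi)$ and $\widetilde\eta$ induces $H_*(M,\varphi)$.
\end{Lem}
\begin{proof}
Let $a\colon B\cF=\bigoplus_{j\geq0}\cF\otimes A[1]^{\otimes j}\otimes A\to\cF$ be the bar resolution. The complexes $\cF\otimes A[1]^{\otimes j}$ are free over $R$ and bounded below, so $B\cF$ is semi-free over $A$. Thus $\varphi=\widehat\eta\circ a^{-1}$ in $D(A)$ for a DG module map $\widehat\eta\colon B\cF\to\cG$.

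DG module maps out of $B\cF$ are the same as $\Ainf$-morphisms out of $\cF$. Let $\boldsymbol\eta$ correspond to $\widehat\eta$, and let $\boldsymbol\iota\colon\cF\to B\cF$ correspond to the identity. Then $\eta_j=\widehat\eta\iota_j$, while $a\iota_1=\id$ and $a\iota_j=0$ for $j\geq2$. Formula \eqref{eq:riegel} gives
\begin{align*}
\widetilde\eta=C_*(M,\widehat\eta)\circ\widetilde\iota,\qquad C_*(M,a)\circ\widetilde\iota=\id.
\end{align*}
So on homology, $\iota_1$ and $\widetilde\iota$ are inverse to the maps induced by $a$. Both claims follow.
\end{proof}

\subsection{The Goresky-Hingston Coproduct}
We use the definition of Hingston and Wahl \cite{HW}, with the interval on the left as in \cite{Cli}. Choose $\varepsilon>0$ such that balls of radius at most $\varepsilon$ in $M$ are geodesically convex. Consider the open cover of $M\times M$ by
\begin{align*}
U=U_M:=\{\dist<\varepsilon\},\qquad O=O_M:=\{\dist>\varepsilon/2\}.
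\end{align*}
Let $\tau=\tau_M\in C^n(U,U\cap O;\pr_1^*\ori)$ be any cocycle representing the Thom class of the diagonal. We normalise it to restrict to the local orientation class on each slice $\{x\}\times M$. Set
\begin{align*}
X:=I\times\Lambda,\qquad\cH:=\partial I\times\Lambda\cup I\times M,\qquad e\colon X\to M\times M,\quad e(t,\gamma)=(\gamma(0),\gamma(t)).
\end{align*}
We write $X_W:=e^{-1}(W)$ for $W\subseteq M\times M$. The function $\dist\circ e$ is zero on $\cH$, so $\cH\cup X_O$ is a topologically disjoint union.

Let $\Lambda^{(2)}:=\Lambda\times_M\Lambda$, and let $\Lambda^\vee\subseteq\Lambda^{(2)}$ consist of the pairs in which at least one loop is constant. With $\sigma$ the short geodesic from $\gamma(t)$ to $\gamma(0)$, define
\begin{align*}
\cut\colon(X_U,\cH)\to(\Lambda^{(2)},\Lambda^\vee),\qquad(t,\gamma)\mapsto(\gamma|_{[0,t]}\cdot\sigma,\ \overline\sigma\cdot\gamma|_{[t,1]}).
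\end{align*}

\begin{Def}
The coproduct $\nu_M$ is the map induced on homology by the zigzag
\begin{equation}\label{eq:zigzag}
\begin{split}
C_*(\Lambda,M;\ori)&\overset{I\times}{\longrightarrow}C_{1+*}(X,\cH\sqcup X_O;\ori)\overset{\simeq}{\longleftarrow}C_{1+*}(X_U,\cH\sqcup X_{U\cap O};\ori)\\
&\overset{e^*\tau\cap}{\longrightarrow}C_{1-n+*}(X_U,\cH)\overset{\cut}{\longrightarrow}C_{1-n+*}(\Lambda^{(2)},\Lambda^\vee),
\end{split}
\end{equation}
followed by the inclusion $(\Lambda^{(2)},\Lambda^\vee)\to(\Lambda,M)^2$. The backward arrow is excision.
\end{Def}

All spaces in \eqref{eq:zigzag} lie over $M$ by evaluation at time $0$. The \emph{based coproduct} is defined by the same zigzag on the fibres over $x_0$. Neither coproduct depends on the metric, on $\varepsilon$ or on $\tau$. An $R$-orientation of $M$ identifies $\ori$ with $R$.

\section{Invariant Thom Classes}\label{sec:thom}
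In this section, we attach an $A$-module to every pair of spaces over $M$ and show that cap products act by strict module maps.

Let $\pi\colon E\to M$ be any map. Let $E^\natural$ be the space of pairs $(z,\lambda)$, where $z\in E$ and $\lambda$ is a Moore path starting at $\pi(z)$. The end point of $\lambda$ makes $E^\natural$ a fibration over $M$, and concatenation is a transitive lifting function. Its fibre $hE$ over $x_0$ is the homotopy fibre of $\pi$. The projection $\pr\colon E^\natural\to E$ is a homotopy equivalence, and it satisfies
\begin{align}\label{eq:invariant}
\pr(z,\lambda\cdot\mu)=\pr(z,\lambda).
\end{align}
For a pair over $M$, we get a right DG module $\cC(E,E'):=C_*(hE,hE')$. It is strictly functorial in maps of pairs over $M$.

\begin{Lem}\label{lem:epsilon}
The map $\epsilon:=\pr_*\circ\Psi\colon C_*(M,\cC(E,E'))\to C_*(E,E')$ is a quasi-isomorphism. It has the form $\epsilon(\alpha\otimes x)=a_x\pr_*\alpha$, with scalars $a_x$ that do not depend on $(E,E')$.
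\end{Lem}
\begin{proof}
The first claim is Theorem \ref{thm:fibration} for $(E^\natural,E'^\natural)$. By \eqref{eq:invariant}, the cubes in $\pr_*\Phi_*(\alpha\times m_x)$ do not depend on the coordinates of $m_x$. They are degenerate if $|x|>0$, so then $a_x=0$. If $|x|=0$, then $a_x$ is the augmentation of $m_x$.
\end{proof}

A \emph{model} of $(E,E')$ is a pair of fibrations $(D,D')$ with a transitive lifting function preserving $D'$, connected to $(E,E')$ by weak equivalences of pairs over $M$. The pair $(E^\natural,E'^\natural)$ is always a model. The modules in \cite{Cli} come from models of $(\Lambda,M)$ and $(\Lambda^{(2)},\Lambda^\vee)$.

\begin{Lem}\label{lem:model}
For any model there is an isomorphism $\cC(E,E')\cong C_*(D_{x_0},D'_{x_0})$ in $D(A)$ under which $\epsilon$ and $\Psi$ induce the same map on homology.
\end{Lem}
\begin{proof}
Weak equivalences over $M$ induce quasi-isomorphisms on $\cC$ that commute with $\epsilon$. So we may assume $(E,E')=(D,D')$. The map $\rho\colon D^\natural\to D$, $(z,\lambda)\mapsto\Phi(z,\lambda)$, lies over $M$ and commutes with the lifting functions. It therefore commutes with $\Psi$ and is equivariant on the fibres. Shrinking $\lambda$ gives a homotopy of pairs from $\rho$ to $\pr$. Hence $\rho$ is a weak equivalence on the fibres, and $\rho_*\Psi$ is chain homotopic to $\epsilon$.
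\end{proof}

The cap product is defined by the Serre diagonal. For a cochain $u$ and a $q$-cube $\alpha$,
\begin{align*}
u\cap\alpha=\sum_{J\sqcup K=\{1,\dots,q\}}\mathrm{sgn}(J,K)\,u(\alpha|_{I^J\times\{0\}^K})\,\alpha|_{\{1\}^J\times I^K}.
\end{align*}
The following computation is the one Clivio makes for his $\mathrm{SO}(n)$-invariant cochain \cite[Section 4.1]{Cli}. On the homotopy fibre, it needs no hypothesis on the cochain.

\begin{Lem}\label{lem:cap}
For every cocycle $u$ on $E$, the map $\pr^*u\cap\colon C_*(hE)\to C_{*-|u|}(hE)$ is a strict map of DG modules over $A$. It satisfies $\pr_*(\pr^*u\cap\alpha)=u\cap\pr_*\alpha$.
\end{Lem}
\begin{proof}
Let $\alpha$ be a $q$-cube in $hE$ and $\mu$ an $l$-cube in $\Omega M$. By \eqref{eq:invariant}, the cube $\pr\circ(\alpha\cdot\mu)$ is independent of its last $l$ coordinates. In the sum for $\pr^*u\cap(\alpha\cdot\mu)$, all terms with $J\not\subseteq\{1,\dots,q\}$ therefore vanish.

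In the remaining terms, $K=K_0\sqcup\{q+1,\dots,q+l\}$ and $\mathrm{sgn}(J,K)=\mathrm{sgn}(J,K_0)$. The front face has the same projection to $E$ as $\alpha|_{I^J\times\{0\}^{K_0}}$, and the back face is $\alpha|_{\{1\}^J\times I^{K_0}}\cdot\mu$. So the sum equals $(\pr^*u\cap\alpha)\cdot\mu$. The last assertion is naturality of the cap product.
\end{proof}

\section{Main Theorem}\label{sec:main}
In this section, we lift \eqref{eq:zigzag} to a zigzag of modules. Fix any models of $(\Lambda,M)$ and $(\Lambda^{(2)},\Lambda^\vee)$. Write $C_*(\Omega M,x_0;\ori)$ and $C_*((\Omega M,x_0)^2)$ for the resulting modules of chains on the fibres.

\begin{Thm}\label{thm:main}
For every $M$ and $R$ there is an $\Ainf$-morphism
\begin{align*}
\boldsymbol\nu\colon C_*(\Omega M,x_0;\ori)\to C_{1-n+*}((\Omega M,x_0)^2)
\end{align*}
such that $\nu_1$ induces the based coproduct and $\Psi\circ\Delta_*\circ\widetilde\nu=\nu_M\circ\Psi$ on homology.
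\end{Thm}
\begin{proof}
Replace $C_*$ by $\cC$ in \eqref{eq:zigzag}. Omitting the degree shifts, this gives
\begin{equation}\label{eq:modules}
\begin{split}
\cC(\Lambda,M;\ori)&\overset{I\times}{\longrightarrow}\cC(X,\cH\sqcup X_O;\ori)\longleftarrow\cC(X_U,\cH\sqcup X_{U\cap O};\ori)\\
&\overset{\pr^*e^*\tau\cap}{\longrightarrow}\cC(X_U,\cH)\overset{\cut}{\longrightarrow}\cC(\Lambda^{(2)},\Lambda^\vee).
\end{split}
\end{equation}
Each arrow is a strict map of modules. For the first, this holds because $hX=I\times h\Lambda$ with trivial action on $I$. The second and fourth come from maps of pairs over $M$. The third is the map of Lemma \ref{lem:cap}. It descends to relative chains because every cube in $h(\cH\sqcup X_{U\cap O})$ lies in one of the two pieces, and the cap product preserves chains on $h\cH$ and kills chains on $hX_{U\cap O}$.

The open sets $hX_U$ and $hX_O$ cover $hX$, so the backward arrow is a quasi-isomorphism by excision. Hence \eqref{eq:modules} defines a morphism $\varphi$ of degree $1-n$ in $D(A)$.

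By Lemmas \ref{lem:epsilon} and \ref{lem:cap}, the maps $\epsilon$ form a strictly commuting ladder from $C_*(M,-)$ applied to \eqref{eq:modules} to the zigzag \eqref{eq:zigzag}. Thus $\epsilon$ identifies $H_*(M,\varphi)$ with the map induced by \eqref{eq:zigzag}.

The inclusions $E_{x_0}\to hE$ given by constant paths form a second commuting ladder, from the based zigzag to \eqref{eq:modules}. They are quasi-isomorphisms at both ends, where the pairs are fibrations. Thus $H_*(\varphi)$ is the based coproduct.

Now transport $\varphi$ to the chosen models by Lemma \ref{lem:model}. Relative cubical chains are free and bounded below, so Lemma \ref{lem:bar} represents the result by an $\Ainf$-morphism $\boldsymbol\nu$. Finally, $\Delta_*$ corresponds to the inclusion $(\Lambda^{(2)},\Lambda^\vee)\to(\Lambda,M)^2$, which is the last step in the definition of $\nu_M$.
\end{proof}

By \eqref{eq:riegel}, the map $\widetilde\nu$ preserves the index filtration and induces $\nu_1\otimes\id$ on the first page. So \cite[Theorem B]{Cli} holds over every ring (compare also \cite{Mei}):

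\begin{Cor}
On the $E^2$-page of the Leray-Serre spectral sequence, the coproduct is the based coproduct on the coefficients followed by $\Delta_*$.
\end{Cor}

\section{Invariance under Maps}\label{sec:maps}
In this section, we prove Theorem \ref{thm:B}. Let $f\colon M\to N$ be a continuous map of degree $d$ between $R$-oriented $n$-manifolds, with $n\geq2$.

\subsection{Local Systems}
A \emph{local system} on a CW complex $B$ is a functor from the homotopy type of $B$ to the derived $\infty$-category of $R$. Its colimit and limit are $C_*(B;\cF)$ and $C^*(B;\cF)$. Tensor products, pullbacks and quotients are derived. We write $\cF_{\geq q}$ and $\cF_{<q}$ for the stalkwise truncations, and call $\cF$ \emph{$q$-connective} if $\cF_{<q}=0$.

A pair of fibrations over $B$ gives a local system $(E,E')_\sharp$ of fibrewise chains, with homology $H_*(E,E')$. The Serre filtration $F_pH_m(B;\cF)$ is the image of $H_m(B^p;\cF)$, where $B^p$ is the $p$-skeleton. It is preserved by continuous maps, by cellular approximation.

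\begin{Lem}\label{lem:filtration}
\leavevmode
\begin{enumerate}[(a)]
\item If $\cG$ is $q$-connective, then $H_m(B;\cG)=F_{m-q}H_m(B;\cG)$.
\item Every class in $F_pH_m(B;\cF)$ comes from $H_m(B;\cF_{\geq m-p})$.
\end{enumerate}
\end{Lem}
\begin{proof}
Filtering by cells shows that $H_m(B,B^{m-q};\cG)=0$ and $H_m(B^p;\cF_{<m-p})=0$. The claims follow from the long exact sequences.
\end{proof}

\subsection{The Defect as a Section}
Let $P\to M\times M$ be the fibration whose fibre over $(x,y)$ is the space of paths in $N$ from $f(y)$ to $f(x)$. Set $\cP:=P_\sharp$. Constant paths define a map $u\colon R\to\Delta^*\cP$. Let $\pr_{1*}$ be the right adjoint of $\pr_1^*$, so that $(\pr_{1*}\cP)_x=C^*(\{x\}\times M;\cP)$. Restriction to the diagonal maps $\pr_{1*}\cP$ to $\Delta^*\cP$. We define a local system on $M$ by
\begin{align*}
\cT:=\pr_{1*}\cP\times_{\Delta^*\cP}R.
\end{align*}
A cocycle with values in $\cT$ thus consists of a cocycle on $M\times M$ with values in $\cP$, together with a lift of its restriction to the diagonal along $u$.

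Let $\widehat X:=e^*P$. Its points are triples $(t,\gamma,\sigma)$, where $\sigma$ is a path from $f\gamma(t)$ to $f\gamma(0)$. It contains $\cH$ by taking $\sigma$ constant. The formula
\begin{align*}
(t,\gamma,\sigma)\mapsto(f\gamma|_{[0,t]}\cdot\sigma,\ \overline\sigma\cdot f\gamma|_{[t,1]})
\end{align*}
defines a map $\cut\colon(\widehat X,\cH)\to((\Lambda N)^{(2)},(\Lambda N)^\vee)$ covering $f$. Set
\begin{align*}
\cL:=(\Lambda M,M)_\sharp,\qquad\cQ:=f^*((\Lambda N)^{(2)},(\Lambda N)^\vee)_\sharp.
\end{align*}

Pull the counit $\pr_1^*\pr_{1*}\cP\to\cP$ back along $e$ and take fibrewise chains over $M$. This gives a map $\cT\otimes X_\sharp\to\widehat X_\sharp$, the fibrewise cap product. The projection $\cT\to R$ gives a map $\cT\otimes\cH_\sharp\to\cH_\sharp$. Since $e(\cH)$ lies in the diagonal, the pullback square defining $\cT$ makes these two maps commute with the inclusions of $\cH$. Passing to cofibres, we obtain a pairing
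\begin{align}\label{eq:pairing}
\cT\otimes\cL[1]\simeq\cT\otimes(X,\cH)_\sharp\to(\widehat X,\cH)_\sharp\overset{\cut}{\longrightarrow}\cQ.
\end{align}
A class $\xi\in H^n(M;\cT)$ is a map $R\to\cT[n]$. Through \eqref{eq:pairing}, it defines an operation
\begin{align*}
\nu_\xi\colon H_*(\Lambda M,M)\to H_{1-n+*}(M;\cQ)\to H_{1-n+*}((\Lambda N,N)^2).
\end{align*}

\begin{Prop}\label{prop:section}
There is a class $\xi\in H^n(M;\cT)$ with $\delta_f=\pm\nu_\xi$, the sign depending only on the degrees. Its image in $H^n(M\times M;R)$ under the augmentation $\cP\to R$ is $(f\times f)^*\tau_N-d\,\tau_M$.
\end{Prop}
\begin{proof}
Consider the open cover of $M\times M$ by $W:=(f\times f)^{-1}(U_N)$ and $O':=(f\times f)^{-1}(O_N)$. Over $W$, let $\sigma(x,y)$ be the short geodesic from $f(y)$ to $f(x)$. This is a section of $P$ that is constant over the diagonal. For a class $c\in H^n(M\times M,O')\cong H^n(W,W\cap O')$, let $\mu_c$ be the operation
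\begin{equation}\label{eq:muc}
\begin{split}
H_*(\Lambda M,M)&\overset{I\times}{\longrightarrow}H_{1+*}(X,\cH\sqcup X_{O'})\cong H_{1+*}(X_W,\cH\sqcup X_{W\cap O'})\\
&\overset{e^*c\,\cap}{\longrightarrow}H_{1-n+*}(X_W,\cH)\overset{\sigma}{\longrightarrow}H_{1-n+*}(\widehat X,\cH)\overset{\cut}{\longrightarrow}H_{1-n+*}((\Lambda N,N)^2).
\end{split}
\end{equation}
It is linear in $c$. For $c=(f\times f)^*\tau_N$, it equals $\nu_N\circ\Lambda f$ by naturality of excision and of the cap product.

Choose $\varepsilon_M$ so small that $\dist(x,y)\leq\varepsilon_M$ implies $\dist(fx,fy)<\varepsilon_N/2$. Then $U_M\subseteq W$ and $O'\subseteq O_M$, so $\tau_M$ also defines a class in $H^n(M\times M,O')$. For $(x,y)\in U_M$, both $\sigma(x,y)$ and the image of the short geodesic from $y$ to $x$ lie in a convex ball around $f(x)$. The geodesic homotopy between them fixes the end points and is constant when $x=y$. Hence $\mu_{\tau_M}=(\Lambda f\times\Lambda f)\circ\nu_M$. We conclude that $\delta_f=\mu_c$ for $c=(f\times f)^*\tau_N-d\,\tau_M$.

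The section $\sigma$ is a map of local systems $R\to\cP|_W$. It gives
\begin{align*}
C^*(W,W\cap O';R)\overset{\sigma_*}{\longrightarrow}C^*(W,W\cap O';\cP)\simeq C^*(M\times M,O';\cP)\to C^*(M\times M;\cP).
\end{align*}
Since $\sigma$ restricts to $u$ on the diagonal, the pair $(\sigma_*c,c|_\Delta)$ defines a class $\xi\in H^n(M;\cT)$. The augmentation is a left inverse of $\sigma$, which gives the stated image of $\xi$.

By construction, $\xi$ acts on $C_*(X)$ by capping with $e^*\sigma_*c$, and on $C_*(\cH)$ by capping with $e^*c$. By naturality of the cap product, the first map factors as
\begin{align*}
C_*(X)\to C_*(X,X_{O'})\simeq C_*(X_W,X_{W\cap O'})\overset{e^*c\,\cap}{\longrightarrow}C_{*-n}(X_W)\overset{\sigma}{\longrightarrow}C_{*-n}(\widehat X).
\end{align*}
This factorisation restricts to the second map on $\cH\subseteq X_W$. On cofibres we therefore recover \eqref{eq:muc}, up to the signs from the shifts.
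\end{proof}

\subsection{The Filtration Estimate}

\begin{Thm}\label{thm:defect}
Assume that $\widetilde H_j(\Fib(f);R)=0$ for $j<k$, where $1\leq k\leq\infty$, and set $r:=\min(k,n-1)$. Then $\delta_f(F_p)\subseteq F_{p-r}$ for all $p$.
\end{Thm}
\begin{proof}
We first compute $\cT$ in low degrees. For $x\in M$, the restriction of $P$ to $\{x\}\times M$ has total space $\Fib(f)$. Poincar\'e duality with local coefficients gives
\begin{align*}
(\pr_{1*}\cP)_x[n]\simeq C_*(\{x\}\times M;\cP)\simeq C_*(\Fib(f)).
\end{align*}
The cofibre of $u$ at $x$ is $C_*(\Omega N,f(x))$. So there is a fibre sequence
\begin{align*}
C_*(\Omega N,f(x))[n-1]\to\cT_x[n]\to C_*(\Fib(f)).
\end{align*}
The first term is $(n-1)$-connective. Hence $H_j(\cT_x[n])\to H_j(\Fib(f))$ is injective for $j\leq n-2$. It follows that $(\cT[n])_{<r}$ is an ordinary local system in degree $0$, whose stalks inject into $H_0(\Fib(f))\cong R$.

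Let $\xi$ be the class of Proposition \ref{prop:section}. Its image in $H^0(M;(\cT[n])_{<r})$ is determined by its values in these stalks. Poincar\'e duality is natural for the augmentation $\cP\to R$. So the value at $x$ is
\begin{align*}
\big\langle((f\times f)^*\tau_N-d\,\tau_M)|_{\{x\}\times M},[M]\big\rangle=d-d=0.
\end{align*}
Therefore $\xi$ lifts to a map $R\to(\cT[n])_{\geq r}$.

Now let $\alpha\in F_pH_m(\Lambda M,M)$. By Lemma \ref{lem:filtration}(b), it comes from $H_m(M;\cL_{\geq m-p})$. Applying the lift of $\xi$ gives a class in $H_m(M;\cG)$, where
\begin{align*}
\cG:=(\cT[n])_{\geq r}\otimes\cL_{\geq m-p}.
\end{align*}
This local system is $(m-p+r)$-connective, so the class lies in $F_{p-r}$ by Lemma \ref{lem:filtration}(a). The pairing \eqref{eq:pairing} maps $\cG$ to $\cQ[n-1]$. The map from the homology of $\cQ$ to that of $(\Lambda N,N)^2$ covers $\Delta\circ f\colon M\to N\times N$. Both maps preserve the filtration, and they send our class to $\pm\delta_f(\alpha)$.
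\end{proof}

\begin{Rem}
A degree one map of oriented manifolds is surjective on $\pi_1$, so the theorem always applies to it with $k=1$. In particular, it commutes with the coproduct on the $E^\infty$-page over every ring.
\end{Rem}

\section{Examples}\label{sec:examples}
In this section, we prove Theorem \ref{thm:C}.

\subsection{Connected Sums}
The first example comes from a family of loops that run around a necklace of four spheres, two of which cross once.

\begin{Prop}\label{prop:necklace}
Let $k\geq1$ and $R\neq0$. There is a $k$-connected degree one map $f$ from $M=\#_3(S^k\times S^k)$ to $N=\#_2(S^k\times S^k)$ and a class $\alpha\in F_kH_{4k-3}(\Lambda M,M)$ with $\delta_f(\alpha)\neq0$.
\end{Prop}
\begin{proof}
Let $S_a,S_b\subseteq S^k\times S^k$ be the two factor spheres through a point $z$. On each, choose north and south poles with $z$ on the equator. Join the south pole of $S_a$ to the north pole of $S_b$ by an arc $A_1$, and the south pole of $S_b$ to the north pole of $S_a$ by an arc $A_2$. We take the arcs embedded and disjoint, with interiors missing $S_a\cup S_b$. They can be drawn in opposite quadrants at $z$, in the torus formed by the great circles through $z$ and the poles.

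For $i=1,2$, take a connected sum with a further copy of $S^k\times S^k$ at an interior point of $A_i$. Let $S_i$ be a factor sphere of this copy. Reroute $A_i$ so that it arrives at the north pole of $S_i$ and continues from its south pole. This gives $M$, together with a $k$-dimensional subcomplex $K$ consisting of four spheres and four arcs.

Let $f\colon M\to N$ collapse $S_a\cup S_b$ to a point. It has degree one. It is a homotopy pushout of the $k$-connected map $S^k\vee S^k\to\mathrm{pt}$, so it is $k$-connected.

Write $\Sigma:=(S^{k-1})^4$ for the product of the four equators. For $w=(w_a,w_1,w_b,w_2)\in\Sigma$, let $\gamma_w$ be the loop that runs around $K$ and crosses each sphere along the meridian specified by $w$. Let $\alpha$ be the image of the fundamental class under
\begin{align*}
S^1\times\Sigma\to\Lambda M,\qquad(\theta,w)\mapsto\gamma_w(\theta+\,\cdot\,).
\end{align*}
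For $k=1$, the fundamental class of $S^0$ means the difference of its two points. All these loops are based in $K$, so $\alpha\in F_k$. Moreover $f\circ\gamma_w$ does not depend on $w_a$, so $\Lambda f(\alpha)=0$.

The loop $\gamma_w$ is injective unless $w_a=w_b=z$, in which case its only double point is $z$. So the preimage of the diagonal under
\begin{align*}
I\times S^1\times\Sigma\to M\times M,\qquad(t,\theta,w)\mapsto(\gamma_w(\theta),\gamma_w(\theta+t))
\end{align*}
consists of the boundary $t\in\{0,1\}$ and two copies of $S^{k-1}\times S^{k-1}$, parametrised by $(w_1,w_2)$. The map is transverse to the diagonal along these two copies, because $S_a$ and $S_b$ meet transversely.

Choose a collar of the boundary that maps into $U$, and then take a Thom cocycle supported sufficiently close to the diagonal. The contribution of the boundary factors through the homology of the collar relative to the boundary, which is zero. The other two pieces contribute their fundamental classes up to sign. Hence
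\begin{align*}
\nu_M(\alpha)=\pm c_1\times c_2\pm c_2\times c_1.
\end{align*}
Here $c_i\in H_{k-1}(\Lambda M,M)$ is the family, parametrised by $w_i$, of those lobes at $z$ that pass through $S_i$.

Crossing with $[S^1\times S^1]$ and evaluating the two loops defines a map $H_*(\Lambda N\times\Lambda N)\to H_{2+*}(N\times N)$. It kills the classes coming from $N\times\Lambda N$ and $\Lambda N\times N$. Since $N$ is a retract of $\Lambda N$, it descends to $H_*((\Lambda N,N)^2)$. It sends $\delta_f(\alpha)=-(\Lambda f\times\Lambda f)\nu_M(\alpha)$ to
\begin{align*}
\pm[S_1]\times[S_2]\pm[S_2]\times[S_1].
\end{align*}
This is non-zero because $[S_1]$ and $[S_2]$ are part of a basis of $H_k(N;R)$.
\end{proof}

\subsection{Blow-ups and Lens Spaces}
The other two examples use the restriction of the Thom class to special families of loops.

\begin{Lem}\label{lem:euler}
\leavevmode
\begin{enumerate}[(a)]
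\item Let $R=\F_2$, and let $i\colon Z\to M$ be a hypersurface whose normal bundle has Stiefel-Whitney class $w\in H^1(Z)$. For $\alpha\in H_*(\Lambda Z,Z)$, we have
\begin{align*}
\nu_M(\Lambda i(\alpha))=(\Lambda i\times\Lambda i)\,\nu_Z(w\cap\alpha).
\end{align*}
\item Let $Y$ and $Z$ be oriented, and let $i\colon Z\to Y\times Z$ be a slice. Regard $Y$ as the constant loops in $\Lambda Y$. For $\alpha\in H_*(\Lambda Z,Z)$, we have
\begin{align*}
\nu_{Y\times Z}([Y]\times\alpha)=\pm\chi(Y)\,(\Lambda i\times\Lambda i)\,\nu_Z(\alpha),
\end{align*}
with a sign depending only on dimensions and degrees.
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), choose a metric in which $Z$ is totally geodesic. The cut maps then agree, and $\tau_M$ restricts on $Z\times Z$ to $\tau_Z\cup\pr_1^*w$.

For (b), use a product metric. On $I\times Y\times\Lambda Z$, the map $e$ takes values in $\Delta_Y\times Z\times Z$. There the Thom class restricts, up to sign, to the product of the Euler class of $Y$ with $\tau_Z$. Capping $[Y]$ with its Euler class gives $\chi(Y)$ times a point.
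\end{proof}

\begin{Prop}\label{prop:blowup}
Let $n\geq3$ and $R=\F_2$. Let $f\colon M\to N=\RP^n$ be the blow-up along $\RP^{n-2}$. Then $f$ is $1$-connected and of degree one, and $\delta_f(F_1)\neq0$.
\end{Prop}
\begin{proof}
The pencil of hyperplanes through $\RP^{n-2}$ makes $M$ a bundle over $\RP^1$. A fibre $Z\cong\RP^{n-1}$ has trivial normal bundle in $M$. It is mapped by $f$ onto a hyperplane, whose normal class is the generator $w\in H^1(Z)$. In particular, $f$ is surjective on $\pi_1$. It has degree one because it is a diffeomorphism over the complement of $\RP^{n-2}$.

Let $\beta$ be the generator of $H_{n-2}(\Omega S^{n-1})=\F_2$, regarded as a class on the identity component of $\Omega Z$. It is fixed by the monodromy along $\RP^1\subseteq Z$. By the Wang sequence, there is a class $\alpha$ on $\Lambda Z|_{\RP^1}$ with $w\cap\alpha=\beta$. Its image in $H_{n-1}(\Lambda M,M)$ lies in $F_1$. By Lemma \ref{lem:euler}(a), the defect of this image is the image of $\nu_Z(\beta)$ in $H_0((\Lambda N,N)^2)$.

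Represent $\beta$ by a map $I\times S^{n-2}\to S^{n-1}$ that hits the antipode of the base point once and transversely. Cutting where a loop returns to the base point of $S^{n-1}$ gives contractible loops, which vanish in relative $H_0$. Cutting at the antipode gives $g\times g$, where $g$ is the class of non-contractible loops. So the defect is $g\times g\neq0$.
\end{proof}

\begin{Prop}\label{prop:lens}
Let $n\geq3$ be odd and $R=\Z$. There is a degree one homotopy equivalence of $n$-manifolds whose defect does not map $F_n$ into $F_0$.
\end{Prop}
\begin{proof}
Let $L=L(7,1)$ and $L'=L(7,2)$, oriented so that a chosen homotopy equivalence $f\colon L\to L'$ has degree one. Naef \cite[Section 2]{Nae} shows that the coproduct is injective on $H_3(\Lambda L',L')$ and kills a non-zero class $\alpha\in H_3(\Lambda L,L)$. Hence $\delta_f(\alpha)$ is a non-zero element of $H_1((\Lambda L',L')^2)$.

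The components of $\Omega L'$ are homotopy equivalent to $\Omega S^3$, so $F_0H_1((\Lambda L',L')^2)=0$. The spectral sequence then shows that $H_1((\Lambda L',L')^2)$ is an $\F_7$-vector space. Therefore neither $\delta_f(\alpha)$ nor $2\delta_f(\alpha)$ lies in $F_0$. This settles $n=3$.

For $n>3$, consider $\id\times f\colon S^{n-3}\times L\to S^{n-3}\times L'$. The class $[S^{n-3}]\times\alpha$ lies in $F_n$, as every class does. By Lemma \ref{lem:euler}(b), its defect projects to $\pm2\delta_f(\alpha)$ under $S^{n-3}\times L'\to L'$. The projection preserves the filtration, so the defect does not lie in $F_0$.
\end{proof}

\begin{thebibliography}{BDHO25}

\bibitem[BDHO25]{BDHO}
J.-F. Barraud, M. Damian, V. Humili\`ere and A. Oancea, \emph{Morse homology with differential graded coefficients}, Birkh\"auser, 2025.

\bibitem[Cli25a]{Cli}
J. Clivio, \emph{The Goresky-Hingston coproduct in Morse homology with DG coefficients}, arXiv:2510.23813.

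\bibitem[Cli25b]{Cli2}
J. Clivio, \emph{The Goresky-Hingston coproduct on based loop spaces}, arXiv:2510.23812.

\bibitem[GH09]{GH}
M. Goresky and N. Hingston, \emph{Loop products and closed geodesics}, Duke Math. J. 150 (2009).

\bibitem[HW23]{HW}
N. Hingston and N. Wahl, \emph{Product and coproduct in string topology}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023), arXiv:1709.06839.

\bibitem[KP26]{KP}
L. Kenigsberg and N. Porcelli, \emph{Obstructions to homotopy invariance of loop coproduct via parameterized fixed-point theory}, J. Topol. 19 (2026), arXiv:2407.13662.

\bibitem[Mei11]{Mei}
L. Meier, \emph{Spectral sequences in string topology}, Algebr. Geom. Topol. 11 (2011), arXiv:1001.4906.

\bibitem[Nae24]{Nae}
F. Naef, \emph{The string coproduct ``knows'' Reidemeister/Whitehead torsion}, Geom. Topol. 28 (2024), arXiv:2106.11307.

\bibitem[NS24]{NS}
F. Naef and P. Safronov, \emph{Simple homotopy invariance of the loop coproduct}, arXiv:2406.19326.

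\bibitem[Rie24]{Rie}
R. Riegel, \emph{A chain-level model for Chas-Sullivan products in Morse homology with differential graded coefficients}, preprint, 2024.

\bibitem[Sul04]{Sul}
D. Sullivan, \emph{Open and closed string field theory interpreted in classical algebraic topology}, in: Topology, geometry and quantum field theory, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
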